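\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Cof}{\mathsf{C}}
\newcommand{\ssym}{\mathfrak{S}\mathit{Sym}}
\newcommand{\ysym}{\mathcal{Y}\mathit{Sym}}
\newcommand{\csym}{\mathfrak{C}\mathit{Sym}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rD}{\bar{\Delta}}
\newcommand{\la}{\mathsf{a}}
\newcommand{\lb}{\mathsf{b}}
\newcommand{\lc}{\mathsf{c}}

\title[Cofreeness and Hopf structures for compositions]{Cofreeness and Hopf structures\\ for compositions of coalgebras}
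\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{composition of coalgebras, cofree coalgebra, cobar cohomology, Hopf algebra, painted tree, multiplihedron}
\subjclass[2020]{16T15, 16T30, 16E30, 18M65}

\begin{document}

\begin{abstract}
We compute the cobar cohomology of the composition $\cD\circ\cC$ of any two connected graded coalgebras. In particular, the composition is cofree if and only if both factors are. When $\cC$ is a nontrivial Hopf algebra, we prove that $\cD\circ\cC$ admits a (two-sided) Hopf algebra structure if and only if $\cD$ is cofree, and we give the corresponding criteria for the connections of Forcey, Lauve, and Sottile. An explicit product makes all nine of their compositions of trees into Hopf algebras and recovers their one-sided products. Finally, in characteristic zero we determine the cofree $\cD$ for which $\cD\circ\cC$ can be a Hopf algebra although $\cC$ cannot.
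\end{abstract}

\maketitle

\section*{Introduction}

The vertices of the permutahedra and of the associahedra index bases of the Hopf algebras of Malvenuto--Reutenauer~\cite{MR} and Loday--Ronco~\cite{LR98}. In seeking similar structures on the multiplihedra~\cite{FLS10}, Forcey, Lauve, and Sottile were led to the composition $\cD\circ\cC$ of graded coalgebras~\cite{FLS}. They proved that it is cofree when $\cC$ and $\cD$ are cofree. They also showed that when one factor is a graded Hopf operad, the composition has a connection on that factor, and hence a product with a one-sided unit and antipode. This applies to eight of the nine compositions of ordered trees, binary trees, and combs.

Forcey~\cite{F} later studied lattice structures on some of these trees. Berry, Forcey, Ronco, and Showers~\cite{BFRS} extended the one-sided Hopf algebras from the vertices to the faces of the polytopes. In the different setting of Hopf monoids in species, Aguiar and Mahajan~\cite{AM} proved a freeness theorem for Hadamard products, and Lauve and Lazzeroni~\cite{LL} constructed Hopf structures on substitutions. For $\cD\circ\cC$ itself, the sufficient conditions of~\cite{FLS} appear to be the only general results. We replace them by necessary and sufficient conditions, over any field, and we obtain two-sided units.

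In Section~\ref{sec:cohomology} we compute the cobar cohomology of $\cD\circ\cC$ for arbitrary connected graded $\cC$ and $\cD$ (Theorem~\ref{thm:cohomology}). The first two cohomology groups give the cofreeness theorem of~\cite{FLS} and its converse. In Section~\ref{sec:hopf} we show that multiplicative structures on $\cD\circ\cC$ are governed by the cofreeness of $\cD$. If $\cC$ is a nontrivial Hopf algebra, then $\cD\circ\cC$ can be made into a Hopf algebra exactly when $\cD$ is cofree (Theorem~\ref{thm:hopf}). Likewise, the exact hypothesis for connections of the kind built in~\cite{FLS} is cofreeness for the base $\cD$, and nothing at all for $\cC$ (Theorem~\ref{thm:connection}). Section~\ref{sec:painted} uses Ronco's shuffle bialgebras~\cite{R} to give an explicit functorial product. It makes all nine compositions of trees into Hopf algebras with nonnegative integer structure constants.

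These results suggest that, for nontrivial $\cC$, the composition admits a Hopf structure if and only if $\cD$ is cofree and $\cC$ admits one. This is true if associativity is dropped on both sides. We show in Section~\ref{sec:counter} that it is false as stated: in characteristic zero, it holds for a given cofree $\cD$ precisely when all primitive elements of $\cD$ have degree one.

\section{Preliminaries}\label{sec:prelim}

The ground field $\K$ is arbitrary until Section~\ref{sec:counter}. All coalgebras and Hopf algebras are graded and connected, and their morphisms preserve degree. We do not assume that graded pieces have finite dimension, and the grading carries no signs.

\subsection{Cofree coalgebras and cobar cohomology}

Let $X=\K1\oplus X_+$ be a coalgebra with space of primitive elements $P_X$. Write $\Delta^{(k-1)}x=\sum x^{(1)}\otimes\dotsb\otimes x^{(k)}$, or $\Delta x=\sum x'\otimes x''$. Let $\delta_k\colon X\to X_+^{\otimes k}$ be $\Delta^{(k-1)}$ followed by the projection, so that $\rD:=\delta_2$ is the reduced coproduct. The spaces $F_kX:=\ker\delta_{k+1}$ form an increasing exhaustive filtration, and coassociativity gives
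\[
  G_kX\ :=\ \delta_k(F_kX)\ \subseteq\ P_X^{\otimes k}\qquad(k\geq1).
\]
For a positively graded space $V$, let $\Cof(V)=\bigoplus_{r\geq0}V^{\otimes r}$ with the deconcatenation coproduct. We call $X$ \emph{cofree} if $X\simeq\Cof(V)$ for some $V$.

The \emph{cobar complex} is $\Omega X=\bigoplus_{k\geq0}X_+^{\otimes k}$ with differential
\[
 \partial[x_1|\dotsb|x_k]\ =\ \sum_{j=1}^k(-1)^j[x_1|\dotsb|\rD x_j|\dotsb|x_k].
\]
Its cohomology is $H^i(X)=\operatorname{Cotor}^i_X(\K,\K)$, and $H^i(X)_n$ denotes the part of degree $n$ for the grading of $X$. Thus $H^1(X)=P_X$. We also use the one- and two-sided cobar complexes
\begin{equation}\label{eq:LMR}
 L=\bigoplus_{a\geq0}X_+^{\otimes a}\otimes X,\qquad
 M=\bigoplus_{a\geq0}X\otimes X_+^{\otimes a}\otimes X,\qquad
 R=\bigoplus_{a\geq0}X\otimes X_+^{\otimes a}.
\end{equation}
Their differentials apply $\Delta$ to the $j$th entry with sign $(-1)^j$, and then project those entries that must lie in $X_+$. These are the standard cobar resolutions (see~\cite{EM}). Their cohomology lies at $a=0$; it is $\K1$ for $L$ and $R$, and $\Delta(X)\simeq X$ for $M$.

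The following criteria are well known.

\begin{lemma}\label{lem:criteria}
The following are equivalent: {\rm(a)} $X$ is cofree; {\rm(b)} $G_kX=P_X^{\otimes k}$ for all $k\geq1$; {\rm(c)} $H^2(X)=0$.
\end{lemma}

\begin{proof}
Clearly (a) implies (b). The part of $\Omega\,\Cof(V)$ with $r\geq2$ letters is $V^{\otimes r}$ tensored with the augmented cochain complex of the simplex on the $r{-}1$ gaps. This is acyclic, so (a) implies (c).

For the converses, choose a graded projection $\rho\colon X\to P_X$ and consider the coalgebra map $\Phi=\varepsilon+\sum_{k\geq1}\rho^{\otimes k}\delta_k\colon X\to\Cof(P_X)$. For $x\in F_kX$, the element $\Phi(x)$ is $\delta_kx$ plus shorter tensors. Hence $\Phi$ is injective, and it is surjective if (b) holds. Now assume (c), regard $X$ as a subcoalgebra of $\Cof(P_X)$, and suppose that $z\notin X$ is homogeneous of least degree. Then $\rD z$ is a $2$-cocycle of $\Omega X$, so $\rD z=\rD x$ with $x\in X_+$. Thus $z-x$ is primitive and lies in $X$, a contradiction.
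\end{proof}

\subsection{Compositions of coalgebras}

The \emph{composition} of coalgebras $\cD$ and $\cC$ is
\[
  \cE\ =\ \cD\circ\cC\ :=\ \bigoplus_{n\geq0}\cD_n\otimes\cC^{\otimes(n+1)},
\]
graded by total degree \cite[Section~2.1]{FLS}. We write a decomposable tensor as $(d;c_0,\dotsc,c_n)$ and call $n$ its \emph{$\cD$-degree}. One pictures $c_0,\dotsc,c_n$ as attached to the leaves of a tree $d$. The coproduct is
\begin{equation}\label{eq:delta}
 \Delta(d;c_0,\dotsc,c_n)\ =\ \sum_{i=0}^n\ \sum_{|d'|=i}\ \sum_{(c_i)}
 (d';c_0,\dotsc,c_{i-1},c_i')\otimes(d'';c_i'',c_{i+1},\dotsc,c_n).
\end{equation}
We regard $\cC$ and $\cD$ as subcoalgebras of $\cE$ through $c\mapsto(1;c)$ and $d\mapsto(d;1,\dotsc,1)$. Both are retracts. The coalgebra map $\pi_\cC\colon\cE\to\cC$ is the projection to $\cD$-degree zero, and $\pi_\cD\colon\cE\to\cD$ applies $\varepsilon$ to every $c_j$.

\subsection{Products, connections, and operads}\label{sec:defs}

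A \emph{unital product} on a coalgebra $X$ is a coalgebra map $X\otimes X\to X$ for which $1$ is a two-sided unit. A \emph{Hopf product} is an associative unital product. It makes $X$ a Hopf algebra, since a connected graded bialgebra has an antipode~\cite{T}.

Let $H$ be a Hopf algebra. A \emph{connection} of $X$ on $H$ consists of a module structure $\star\colon X\otimes H\to X$ that is a coalgebra map, together with an $H$-linear coalgebra map $f\colon X\to H$. The product $x\star f(y)$ then makes $X$ a one-sided Hopf algebra \cite[Theorem~3.1]{FLS}. We state our results for right actions; left actions are covered by passing to $H^{\mathrm{op}}$. If $X=\cD\circ\cC$ and $H$ is one of the two factors, we call the connection \emph{normalized} when $1\star h=h$ for all $h\in H$.

A \emph{graded Hopf operad} is a coalgebra $H$ with an associative and unital coalgebra map $\gamma\colon H\circ H\to H$. It is a Hopf algebra with product $x\cdot y=\gamma(y;\Delta^{(|y|)}x)$ \cite[Theorem~3.4]{FLS}. If one factor of $\cD\circ\cC$ is a graded Hopf operad $H$, and $\lambda$ is a coalgebra map from the other factor to $H$, then \cite[Theorem~3.9]{FLS} constructs a connection on $H$. That connection is normalized, and its map $f$ extends $\lambda$.

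\section{Cohomology of Compositions of Coalgebras}\label{sec:cohomology}

\subsection{The cobar complex of a composition}

Neither factor is assumed to be cofree in the following theorem.

\begin{theorem}\label{thm:cohomology}
For all coalgebras $\cC$ and $\cD$ and all $i\geq1$, there is a natural isomorphism of graded vector spaces
\[
  H^i(\cD\circ\cC)\ \simeq\ H^i(\cC)\ \oplus\ \bigoplus_{n\geq1}H^i(\cD)_n\otimes\cC^{\otimes(n-1)}.
\]
\end{theorem}

\begin{proof}
The complex $\Omega\cE$ is the direct sum of its parts $\Omega_{(n)}$ of total $\cD$-degree $n$, and $\Omega_{(0)}=\Omega\cC$. Fix $n\geq1$. In a tensor $[e_1|\dotsb|e_k]$, let $n_1,\dotsc,n_r$ be the nonzero $\cD$-degrees of the entries, in order. The other entries lie in $\cC_+$ and form $r{+}1$ runs, possibly empty. Group each run with the last leaf of the entry before it and the first leaf of the entry after it. With $L,M,R$ the complexes~\eqref{eq:LMR} for $\cC$, this identifies $\Omega_{(n)}$ with the direct sum, over all compositions $(n_1,\dotsc,n_r)$ of $n$, of
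\begin{equation}\label{eq:summand}
 \cD_{n_1}\otimes\dotsb\otimes\cD_{n_r}\otimes
 L\otimes\cC^{\otimes(n_1-1)}\otimes M\otimes\dotsb\otimes M\otimes\cC^{\otimes(n_r-1)}\otimes R.
\end{equation}

Write $\partial=\partial_0+\partial_1$, where $\partial_1$ collects the terms of~\eqref{eq:delta} in which both $d'$ and $d''$ have positive degree. Then $\partial_1$ raises $r$ by one. The map $\partial_0$ preserves~\eqref{eq:summand}, and acts there as the differential of the tensor product of $L$, the $r{-}1$ copies of $M$, and $R$. The signs agree when these complexes are graded by the number of bars.

Define $\Theta\colon(\Omega\cD)_n\otimes\cC^{\otimes(n-1)}\to\Omega_{(n)}$ by sending $[d_1|\dotsb|d_r]\otimes c_1\otimes\dotsb\otimes c_{n-1}$ to
\[
 \sum\bigl[(d_1;1,c_1,\dotsc,c'_{s_1})\,\big|\,(d_2;c''_{s_1},\dotsc,c'_{s_2})\,\big|\dotsb\big|\,
 (d_r;c''_{s_{r-1}},\dotsc,c_{n-1},1)\bigr],
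\]
where $s_j=|d_1|+\dotsb+|d_j|$. In terms of~\eqref{eq:summand}, it places $1$ in $L$ and in $R$, and $\Delta c_{s_j}$ in the $j$th copy of $M$. Hence $\partial_0\Theta=0$, and by the K\"unneth formula $\Theta$ induces an isomorphism from its domain onto the cohomology of $\partial_0$. By~\eqref{eq:delta}, we also have $\partial_1\Theta=\Theta(\partial\otimes\id)$.

Thus $\Theta$ is a map of complexes. It respects the finite filtrations by $r$ and is a quasi-isomorphism of the associated graded complexes, so it is a quasi-isomorphism.
\end{proof}

The cases $i=1,2$, with Lemma~\ref{lem:criteria}, give \cite[Theorem~2.4]{FLS} and its converse. They also show that the description of the primitives given there needs no hypothesis.

\begin{corollary}\label{cor:cofree}
The composition $\cD\circ\cC$ is cofree if and only if $\cC$ and $\cD$ are cofree. More generally, $H^i(\cD\circ\cC)=0$ if and only if $H^i(\cC)=H^i(\cD)=0$. In all cases, the primitive elements of $\cD\circ\cC$ are spanned by $P_\cC$ and the tensors $(y;1,c_1,\dotsc,c_{n-1},1)$ with $y\in\cD_n$ primitive. \qed
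\end{corollary}

\subsection{Compositions over a cofree coalgebra}

For a positively graded space $W$, let $\cC\langle W\rangle:=\bigoplus_{r\geq0}\cC\otimes(W\otimes\cC)^{\otimes r}$, with coproduct
\[
 \Delta(c_0w_1c_1\dotsm w_rc_r)\ =\ \sum_{i=0}^r\sum_{(c_i)}c_0w_1\dotsm w_ic_i'\otimes c_i''w_{i+1}\dotsm w_rc_r.
\]
This is a cotensor coalgebra in the sense of Nichols~\cite{N}, and is the construction dual to a free product with a free algebra. Let $\pi\colon\cC\langle W\rangle\to\cC$ be the projection to $r=0$. Let $\omega\colon\cC\langle W\rangle\to W$ be $\varepsilon\otimes\id\otimes\varepsilon$ for $r=1$ and zero otherwise. We recall the universal property.

\begin{lemma}\label{lem:universal}
For each coalgebra map $g\colon X\to\cC$ and graded linear map $h\colon X\to W$, there is a unique coalgebra map $\Phi\colon X\to\cC\langle W\rangle$ with $\pi\Phi=g$ and $\omega\Phi=h$. Consequently, $\cC\langle W_1\oplus W_2\rangle\simeq\cC\langle W_1\rangle\langle W_2\rangle$.
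\end{lemma}

\begin{proof}
Put $\Phi(x)=\sum_{r\geq0}\sum g(x^{(1)})h(x^{(2)})g(x^{(3)})\dotsm h(x^{(2r)})g(x^{(2r+1)})$. The sum is finite as $h(1)=0$. It defines a coalgebra map because $g$ is one, and $\pi\Phi=g$, $\omega\Phi=h$. For $(g,h)=(\pi,\omega)$, the formula gives the identity map of $\cC\langle W\rangle$. Precomposing this identity with any coalgebra map $\Phi$ expresses $\Phi$ in terms of $\pi\Phi$ and $\omega\Phi$, which proves uniqueness. The last two coalgebras in the statement have the same universal property.
\end{proof}

\begin{proposition}\label{prop:structure}
Let $\cD=\Cof(V)$ and $W=\bigoplus_{n\geq1}V_n\otimes\cC^{\otimes(n-1)}$. Then $\cD\circ\cC\simeq\cC\langle W\rangle$. Moreover, there is a graded linear map $\omega'$ from $\cD\circ\cC$ to a positively graded space $W'$, vanishing on $\cC$ and $\cD$, such that
\[
 \Phi\ \longmapsto\ (\pi_\cC\Phi,\ \pi_\cD\Phi,\ \omega'\Phi)
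\]
is a bijection from coalgebra maps $X\to\cD\circ\cC$ to triples consisting of coalgebra maps $X\to\cC$ and $X\to\cD$ and a graded linear map $X\to W'$.
\end{proposition}

\begin{proof}
For homogeneous $v_j\in V$, put $s_j=|v_1|+\dotsb+|v_j|$ and send $(v_1\dotsm v_r;c_0,\dotsc,c_n)$ to $c_0w_1c_{s_1}\dotsm w_rc_{s_r}$, where $w_j=v_j\otimes c_{s_{j-1}+1}\otimes\dotsb\otimes c_{s_j-1}$. This is bijective. It respects coproducts, since only $i\in\{0,s_1,\dotsc,s_r\}$ contributes to~\eqref{eq:delta}.

Now $W=V\oplus W'$ with $W'=\bigoplus_nV_n\otimes(\cC^{\otimes(n-1)})_+$. Let $\omega'$ be the $W'$-part of $\omega$. The $V$-part of $\omega$ is $\pi_\cD$ followed by the projection $\cD\to V$. Apply Lemma~\ref{lem:universal} to $\cC\langle W\rangle$ and to $\cD=\K\langle V\rangle$.
\end{proof}

We call the maps that determine $\Phi$ in either of these statements its \emph{components}.

\section{Composition of Coalgebras and Hopf Algebras}\label{sec:hopf}

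We determine when a composition has a product or a connection. A single obstruction accounts for both.

\subsection{Products}

The case $\cC=\K$ must be excluded, as $\cD\circ\K=\cD$.

\begin{theorem}\label{thm:hopf}
Let $\cC\neq\K$ and $\cD$ be coalgebras.
\begin{enumerate}
\item $\cD\circ\cC$ has a unital product if and only if $\cD$ is cofree and $\cC$ has a unital product.
\item Suppose that $\cC$ is a Hopf algebra. Then $\cD\circ\cC$ has a Hopf product if and only if $\cD$ is cofree. In that case, for every Hopf product on $\cD$ there is one on $\cD\circ\cC$ for which $\cC$ and $\cD$ are Hopf subalgebras and $\pi_\cC$ and $\pi_\cD$ are Hopf algebra maps.
\end{enumerate}
\end{theorem}

Before giving the proof, we isolate the obstruction. It requires no associativity.

\begin{lemma}\label{lem:obstruction}
Let $\cC\neq\K$ and $\cE=\cD\circ\cC$. Suppose there is a coalgebra map $\mu\colon\cE\otimes\cD\to\cE$ with $\mu(e\otimes1)=e$ and $\mu(1\otimes d)=d$ for all $e\in\cE$ and $d\in\cD$. Then $\cD$ is cofree.
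\end{lemma}

\begin{proof}
We use an element of $\cC$ to mark a leaf, and so extract a concatenation from $\mu$. Choose a nonzero homogeneous $c\in\cC_+$ of least degree; it is primitive. Let $\phi$ be a functional on $\cC$ with $\phi(c)=1$ that vanishes in all other degrees. For $j\geq0$, define $\psi_j\colon\cE\to\cD_+$ by
\[
 \psi_j(d;c_0,\dotsc,c_n)\ =\ \phi(c_j)\prod_{a\neq j}\varepsilon(c_a)\cdot d\qquad\text{if }j<n,
\]
and by zero if $j\geq n$. Let $\bar\pi$ be $\pi_\cD$ followed by the projection to $\cD_+$. Note that $\bar\pi$ kills $\cC$, and that $\psi_j$ kills both $\cC$ and $\cD$.

Suppose $n_1,\dotsc,n_r>0$ and $i=n_1+\dotsb+n_{l-1}+j$ with $0\leq j<n_l$. By~\eqref{eq:delta}, for every $e\in\cE$ the tensors
\begin{equation}\label{eq:mark}
 \delta_r\psi_i(e)\qquad\text{and}\qquad
 \bigl(\bar\pi^{\otimes(l-1)}\otimes\psi_j\otimes\bar\pi^{\otimes(r-l)}\bigr)\Delta^{(r-1)}e
\end{equation}
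have the same part in $\cD_{n_1}\otimes\dotsb\otimes\cD_{n_r}$.

Put $P=P_\cD$. We show by induction that $G_k\cD=P^{\otimes k}$, which is clear for $k=1$. Assume it for $k$. Let $p\in P^{\otimes k}$ be homogeneous of degree $i$ and let $y\in P$ be homogeneous. Choose $x\in F_k\cD$ of degree $i$ with $\delta_kx=p$. The element $z:=(y;c,1,\dotsc,1)$ satisfies
\[
 \Delta z\ =\ 1\otimes z+c\otimes y+z\otimes1.
\]
Set $e:=\mu(z\otimes x)$ and $d:=\psi_i(e)$, so that $d\in\cD_{i+|y|}$.

As $\mu$ is a coalgebra map, the second tensor in~\eqref{eq:mark} is a sum, over the terms $z_1\otimes\dotsb\otimes z_r$ of $\Delta^{(r-1)}z$, of the tensors
\begin{equation}\label{eq:theta}
 (\theta_1\otimes\dotsb\otimes\theta_r)\Delta^{(r-1)}x,
\end{equation}
where $\theta_l=\psi_j\mu(z_l\otimes-)$ and $\theta_a=\bar\pi\mu(z_a\otimes-)$ for $a\neq l$. Since $x\in F_k\cD$, the tensor~\eqref{eq:theta} vanishes whenever at least $k{+}1$ of the maps $\theta_a$ kill $1$. In each term, all but one of the $z_a$ lie in $\{1,c\}$, and for these $\theta_a(1)=0$. Taking $r=k+2$, we conclude that $\delta_{k+2}d=0$. Thus $\delta_{k+1}d\in G_{k+1}\cD\subseteq P^{\otimes(k+1)}$.

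Next take $r=k+1$ and consider a part of $\delta_{k+1}d$ with $n_r\geq|y|$. Then $l=r$ and $j=n_r-|y|$. The last factor $z_r$ is $1$, $y$, or $z$. If $z_r=1$, then $\theta_r=\psi_j|_\cD=0$. If $z_r=y$, then $\theta_r(1)=\psi_j(y)=0$, so all $k{+}1$ maps kill $1$. The only remaining term is $1\otimes\dotsb\otimes1\otimes z$, for which~\eqref{eq:theta} equals $p\otimes\psi_j(z)$ because $\delta_{k+1}x=0$. Now $\psi_0(z)=y$ and $\psi_j(z)=0$ for $j>0$. Therefore
\[
 \delta_{k+1}d\ \in\ p\otimes y\ +\ \sum_{m<|y|}P^{\otimes k}\otimes P_m.
\]
Induction on $|y|$ gives $G_{k+1}\cD=P^{\otimes(k+1)}$. By Lemma~\ref{lem:criteria}, $\cD$ is cofree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hopf}]
Let $m$ be a unital product on $\cE=\cD\circ\cC$. Its restriction to $\cE\otimes\cD$ satisfies the hypotheses of Lemma~\ref{lem:obstruction}, so $\cD$ is cofree. The restriction of $\pi_\cC m$ to $\cC\otimes\cC$ is a unital product on $\cC$.

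Conversely, let $m_\cC$ be a unital product on $\cC$. For any $W$, let $m$ be the product on $\cC\langle W\rangle$ with components
\begin{equation}\label{eq:freeprod}
 m_\cC(\pi\otimes\pi)\qquad\text{and}\qquad\omega\otimes\varepsilon+\varepsilon\otimes\omega.
\end{equation}
The maps $m(1\otimes-)$ and $m(-\otimes1)$ have components $(\pi,\omega)$, so $m$ is unital. If $m_\cC$ is associative, then $m(m\otimes\id)$ and $m(\id\otimes m)$ have the same components, so $m$ is a Hopf product. With Proposition~\ref{prop:structure}, this proves both equivalences.

Given also a Hopf product $m_\cD$, use instead the components
\[
 m_\cC(\pi_\cC\otimes\pi_\cC),\qquad m_\cD(\pi_\cD\otimes\pi_\cD),\qquad\omega'\otimes\varepsilon+\varepsilon\otimes\omega'.
\]
The same argument gives a Hopf product, for which $\pi_\cC$ and $\pi_\cD$ are multiplicative. Its restriction to $\cC\otimes\cC$ has components $(m_\cC,\varepsilon,0)$, and so equals $m_\cC$. The same holds for $\cD$.
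\end{proof}

\subsection{Connections}

The two factors behave differently here, and neither needs to be an operad.

\begin{theorem}\label{thm:connection}
Let $\cC$ and $\cD$ be coalgebras.
\begin{enumerate}
\item If $\cD$ is a Hopf algebra and $\cC\neq\K$, then $\cD\circ\cC$ has a normalized connection on $\cD$ if and only if $\cD$ is cofree.
\item If $\cC$ is a Hopf algebra, then $\cD\circ\cC$ has a normalized connection on $\cC$.
\item If either factor is a cofree Hopf algebra $H$, and $\lambda$ is any coalgebra map from the other factor to $H$, then $\cD\circ\cC$ has a normalized connection on $H$ whose map $f$ extends $\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Necessity is Lemma~\ref{lem:obstruction}. If $\cD$ is cofree, let $\star\colon\cE\otimes\cD\to\cE$ have components $\pi_\cC\otimes\varepsilon$, $m_\cD(\pi_\cD\otimes\id)$, and $\omega'\otimes\varepsilon$. Comparing components shows that this is an action with $1\star d=d$. The map $f=\pi_\cD$ is $\cD$-linear by construction.

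(2) Put $(d;c_0,\dotsc,c_n)\star c=\sum(d;c_0c^{(1)},\dotsc,c_nc^{(n+1)})$. Since the coproduct of $\cC$ is multiplicative and coassociative, this is an action and a coalgebra map. Take $f=\pi_\cC$.

(3) Let $Y$ be the other factor, and keep the action from (1) or (2). The coaction $(\id\otimes\pi_H)\Delta$ makes $\cE$ a Hopf module. Its space $N$ of coinvariants is graded and contains $Y$. By the fundamental theorem of Hopf modules \cite[Theorem~1.9.4]{M}, the action gives a bijection $N\otimes H\to\cE$. We define $f$ on $N$ by induction on degree, starting from $f(1)=1$, and extend it $H$-linearly.

Suppose that, in degrees less than $n$, the map $f$ is defined on $N$, agrees with $\lambda$ on $Y$, and satisfies $\Delta f=(f\otimes f)\Delta$ on $N$. As the action is a coalgebra map, this identity then holds on all of $\cE$ in those degrees. For $e\in N_n$, it follows that $(f\otimes f)\rD e$ is a $2$-cocycle of $\Omega H$. By Lemma~\ref{lem:criteria}, it equals $\rD h$ for some $h\in H_n$. If $e\in Y_n$, we may take $h=\lambda(e)$. Set $f(e)=h$ for $e$ in a basis of $N_n$ that extends a basis of $Y_n$. This completes the induction.
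\end{proof}

\begin{remark}
Part (1) and \cite[Theorem~3.9]{FLS} show that every graded Hopf operad is cofree; compare the cofreeness theorems in~\cite{LR06,R}. Thus part (3) covers every pair of factors and every map $\lambda$ treated in~\cite{FLS}. Normalization cannot be dropped from (1), since $\cD\circ\cD$ always has a connection on $\cD$ through its second factor, by (2).
\end{remark}

\section{Hopf Algebras of Painted Trees}\label{sec:painted}

The products of Section~\ref{sec:hopf} depend on a choice of isomorphism $\cD\simeq\Cof(V)$, as does the classical shuffle product on a cofree coalgebra. For trees, one wants a product that is natural and combinatorial in the fundamental basis. We construct one from a refinement of the product of $\cD$.

Let $\ssym$, $\ysym$, and $\csym$ be the Hopf algebras of ordered trees (permutations), planar binary trees, and combs (divided powers), with the fundamental bases $F_w$ of \cite[Section~1.2]{FLS}. In each, $\Delta F_w$ is the sum over the splittings of $w$ at a leaf. The product $F_w\cdot F_v$ is the sum over all ways to split $w$ into $|v|{+}1$ pieces and graft these onto the leaves of $v$. The forgetful maps $\ssym\to\ysym\to\csym$ commute with splitting and grafting.

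\subsection{Shuffle bialgebras}

The following notion is due to Ronco~\cite{R}; we use a unital form. A \emph{shuffle bialgebra} is a coalgebra $\cD$ with an operation $\bullet_\sigma\colon\cD_m\otimes\cD_n\to\cD_{m+n}$ for each word $\sigma$ having $m$ letters $\la$ and $n$ letters $\lb$. We extend $\bullet_\sigma$ by zero to other degrees. We require that $1$ be a unit for the operations with $m=0$ or $n=0$, and that
\begin{align}
 (x\bullet_{\tau[\la|\lb]}y)\bullet_{\tau[\la\lb|\lc]}z\ &=\ x\bullet_{\tau[\la|\lb\lc]}(y\bullet_{\tau[\lb|\lc]}z),\label{eq:sh1}\\
 \Delta(x\bullet_\sigma y)\ &=\ \sum_{\sigma=\sigma'\sigma''}\ \sum_{(x),(y)}(x'\bullet_{\sigma'}y')\otimes(x''\bullet_{\sigma''}y'').\label{eq:sh2}
\end{align}
Here $\tau$ is any word in $\la,\lb,\lc$. The word $\tau[S|T]$ is obtained from it by replacing the letters in $S$ by $\la$, replacing those in $T$ by $\lb$, and deleting the rest. A word $\tau$ corresponds bijectively to the pair of words on either side of~\eqref{eq:sh1}, so $x\cdot y=\sum_\sigma x\bullet_\sigma y$ is a Hopf product.

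The examples we need are essentially those of~\cite{R}.

\begin{lemma}\label{lem:shuffle}
The Hopf algebra $\ssym$ and every graded Hopf operad are shuffle bialgebras, with $\sum_\sigma\bullet_\sigma$ the usual product. The maps $\ssym\to\ysym\to\csym$ preserve each $\bullet_\sigma$.
\end{lemma}

\begin{proof}
Write $\sigma=\la^{m_0}\lb\la^{m_1}\dotsm\lb\la^{m_n}$. In $\ssym$, let $F_w\bullet_\sigma F_v$ be the term of $F_w\cdot F_v$ in which the pieces of $w$ have sizes $m_0,\dotsc,m_n$. Its index is the shuffle, in the pattern $\sigma$, of the permutation $w$ with the shift of $v$ by $|w|$. Both sides of~\eqref{eq:sh1} are then the shifted shuffle of three permutations in the pattern $\tau$. Cutting a shifted shuffle and standardizing the two halves gives~\eqref{eq:sh2}.

In a graded Hopf operad, put $x\bullet_\sigma y=\gamma(y;\Delta_{m_0,\dotsc,m_n}x)$, where $\Delta_{m_0,\dotsc,m_n}$ is the part of $\Delta^{(n)}$ with the indicated degrees. A factorization $\sigma=\sigma'\sigma''$ is a choice of an index $i$ and a decomposition $m_i=m_i'+m_i''$. So~\eqref{eq:sh2} follows from~\eqref{eq:delta}, as $\gamma$ is a coalgebra map. Now write $\tau=\tau_1\lc\,\tau_2\dotsm\lc\,\tau_l$ with no $\lc$ in any $\tau_j$. Both sides of~\eqref{eq:sh1} equal
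\[
 \sum\gamma\bigl(z;\,x^{(1)}\bullet_{\tau_1}y^{(1)},\dotsc,x^{(l)}\bullet_{\tau_l}y^{(l)}\bigr),
\]
the left side by iterating~\eqref{eq:sh2}, and the right side by the associativity of $\gamma$. The unit condition is clear in both cases. In the operads $\ysym$ and $\csym$, the map $\gamma$ is grafting, which gives the last assertion.
\end{proof}

\subsection{A product on compositions}

Let $\cC$ be a Hopf algebra. For a weakly increasing surjection $\alpha\colon\{0,\dotsc,N\}\to\{0,\dotsc,m\}$, let $\alpha^*\colon\cC^{\otimes(m+1)}\to\cC^{\otimes(N+1)}$ spread the $i$th factor over the positions $\alpha^{-1}(i)$ by the iterated coproduct. This is an algebra map, and $(\alpha\beta)^*=\beta^*\alpha^*$ by coassociativity.

For a word $\sigma$, let $\alpha_\sigma(k)$ and $\beta_\sigma(k)$ count the letters $\la$ and $\lb$ among its first $k$ letters. Given $x\in\cD_m$, $y\in\cD_n$, $\mathbf b\in\cC^{\otimes(m+1)}$, and $\mathbf c\in\cC^{\otimes(n+1)}$, define
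\begin{equation}\label{eq:product}
 (x;\mathbf b)*(y;\mathbf c)\ :=\ \sum_\sigma\bigl(x\bullet_\sigma y;\ \alpha_\sigma^*(\mathbf b)\,\beta_\sigma^*(\mathbf c)\bigr).
\end{equation}
The sum is over words with $m$ letters $\la$ and $n$ letters $\lb$, and the product in $\cC^{\otimes(m+n+1)}$ is taken factor by factor.

\begin{theorem}\label{thm:explicit}
Let $\cC$ be a Hopf algebra and $\cD$ a shuffle bialgebra. Then $*$ is a Hopf product on $\cD\circ\cC$, functorial in both factors. Both $\cC$ and $\cD$ are Hopf subalgebras, and $\pi_\cC$ and $\pi_\cD$ are Hopf algebra maps.
\end{theorem}

\begin{proof}
The unit axiom, functoriality, and the last sentence are immediate from~\eqref{eq:product}. Either bracketing of $(x;\mathbf c_1)*(y;\mathbf c_2)*(z;\mathbf c_3)$ is a sum over words $\tau$ in $\la,\lb,\lc$. The factors in $\cD$ agree by~\eqref{eq:sh1}. In both bracketings the leaves carry $\nu_1^*(\mathbf c_1)\nu_2^*(\mathbf c_2)\nu_3^*(\mathbf c_3)$, where $\nu_1,\nu_2,\nu_3$ count the three letters in the prefixes of $\tau$. So $*$ is associative.

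Let $\nabla_k\colon\cC^{\otimes(N+1)}\to\cC^{\otimes(k+1)}\otimes\cC^{\otimes(N-k+1)}$ apply $\Delta$ in position $k$. Up to the order of tensor factors, \eqref{eq:delta} is $\sum_k\Delta_{k,N-k}\otimes\nabla_k$ in $\cD$-degree $N$. Each $\nabla_k$ is an algebra map. If $\sigma=\sigma'\sigma''$, where $\sigma'$ has $i$ letters $\la$ and $j$ letters $\lb$, then coassociativity gives
\[
 \nabla_{i+j}\,\alpha_\sigma^*=(\alpha_{\sigma'}^*\otimes\alpha_{\sigma''}^*)\nabla_i
 \qquad\text{and}\qquad
 \nabla_{i+j}\,\beta_\sigma^*=(\beta_{\sigma'}^*\otimes\beta_{\sigma''}^*)\nabla_j.
\]
By~\eqref{eq:sh2}, the coproduct of~\eqref{eq:product} is therefore the sum, over all $i,j,\sigma',\sigma''$, of
\[
 \sum(x'\bullet_{\sigma'}y')\otimes(x''\bullet_{\sigma''}y'')\otimes
 \bigl((\alpha_{\sigma'}^*\otimes\alpha_{\sigma''}^*)\nabla_i\mathbf b\bigr)
 \bigl((\beta_{\sigma'}^*\otimes\beta_{\sigma''}^*)\nabla_j\mathbf c\bigr).
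\]
This sum is $\Delta(x;\mathbf b)*\Delta(y;\mathbf c)$.
\end{proof}

This one product contains both families of one-sided products of~\cite{FLS}. For $b\in\cC$ and $y\in\cD_n$, formula~\eqref{eq:product} reduces to
\[
 b*(y;\mathbf c)=\bigl(y;\,(\Delta^{(n)}b)\,\mathbf c\bigr)
 \qquad\text{and}\qquad
 (x;\mathbf b)*y=\sum_\sigma\bigl(x\bullet_\sigma y;\,\alpha_\sigma^*\mathbf b\bigr).
\]
When $\cC$ is a graded Hopf operad, the first formula splits $b$ and grafts the pieces onto the leaves of $\mathbf c$. When $\cD$ is one, the second splits $(x;\mathbf b)$ into $n{+}1$ pieces and grafts them onto $y$. These are the actions of \cite[Lemmas~3.7 and~3.8]{FLS}. So the one-sided products defined there by the connections $f_l$ and $f_r$ are $f_l(e)*e'$ and $e*f_r(e')$.

\subsection{Examples of Hopf compositions}

We start with the smallest of the nine compositions.

\begin{example}\label{ex:cube}
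Encode the basis element of $\csym\circ\csym$ whose leaves carry combs with $k_0,\dotsc,k_n$ nodes by the word $\mathsf u^{k_0}\mathsf p\mathsf u^{k_1}\dotsm\mathsf p\mathsf u^{k_n}$. To shuffle two such words, one shuffles their letters $\mathsf p$, distributes each run of letters $\mathsf u$ among the available gaps, and interleaves within each gap. These are the choices made in~\eqref{eq:product}, so $*$ is the shuffle product of binary words. Indexing by $(k_0{+}1,\dotsc,k_n{+}1)$, we have
\[
 F_{1,3}*F_2=F_{2,3}+3F_{1,4}\qquad\text{and}\qquad
 F_{1,3}*F_{1,1}=2F_{1,1,3}+F_{1,2,2}+F_{1,3,1}.
\]
As $f_r(F_2)=F_{1,1}$, the second of these is the one-sided product $F_{1,3}\cdot F_2$ computed in \cite[Section~6.1.2]{FLS}.
\end{example}

\begin{corollary}\label{cor:nine}
The nine compositions $\cD\circ\cC$ with $\cC,\cD\in\{\ssym,\ysym,\csym\}$ are Hopf algebras under $*$, and all the forgetful maps between them are Hopf algebra maps. In each, the product of fundamental basis elements of degrees $r$ and $s$ is a sum of $\binom{r+s}{r}$ fundamental basis elements, counted with multiplicity.
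\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:shuffle} and Theorem~\ref{thm:explicit}. The structure constants in~\eqref{eq:product} are nonnegative integers. To count terms, map to $\csym\circ\csym$ and use Example~\ref{ex:cube}.
\end{proof}

This gives Hopf algebras on the vertices of the multiplihedra ($\ysym\circ\ysym$) and of the composihedra ($\ysym\circ\csym$). It also covers $\ssym\circ\ssym$, which was left out of \cite[Theorem~3.10]{FLS}.

\section{Hopf Compositions with a Factor that is not Hopf}\label{sec:counter}

Now let $\K$ have characteristic zero. We determine when Theorem~\ref{thm:hopf}(1) remains true for associative products.

\begin{theorem}\label{thm:counter}
Let $\cD$ be cofree.
\begin{enumerate}
\item If $P_\cD\subseteq\cD_1$, then $\cD\circ\cC$ has a Hopf product if and only if $\cC$ has one.
\item Otherwise, there is a coalgebra $\cC$ with finite-dimensional graded pieces such that $\cD\circ\cC$ has a Hopf product and $\cC$ has none.
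\end{enumerate}
\end{theorem}

Thus $\csym$ falls under the first case, and $\ysym$ and $\ssym$ under the second. We work dually, with an algebra that becomes a Hopf algebra only after a free generator is adjoined.

\subsection{An algebra on twelve generators}

Let $A$ be the graded algebra with generators
\[
\begin{array}{c|cccc|cccc|cccc}
 &p_1&q_1&v_1&w_1&p_2&q_2&v_2&w_2&t&s&u_1&u_2\\\hline
 \text{degree}&100&101&301&302&104&105&313&314&120&317&510&530
\end{array}
\]
and the following homogeneous relations, in which $b_i:=[p_i,q_i]$ and $i=1,2$:
\begin{gather}
 b_i,\ v_i,\ w_i\text{ commute with }p_i\text{ and }q_i,\qquad [v_i,w_i]=\tfrac13b_i^3,\label{eq:R1}\\
 t\text{ commutes with }p_1\text{ and }q_1,\qquad b_2\text{ commutes with }p_1,\ s,\text{ and }t,\label{eq:R2}\\
 [t,v_1]=[s,p_2],\qquad [t,u_1]-[p_1,u_2]=[s,v_2].\label{eq:R3}
\end{gather}
The relations~\eqref{eq:R1} and the coproducts of $v_i,w_i$ below come from the Hopf algebra of Brown, Gilmartin, and Zhang \cite[Section~5]{BGZ} that is not an enveloping algebra. We use its two copies to force parts of any coproduct on $A$, and~\eqref{eq:R3} to make those parts incompatible with coassociativity. The degrees serve only to exclude unwanted terms.

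Write $x\wedge y=x\otimes y-y\otimes x$ and $x\triangleright Z=[x\otimes1+1\otimes x,Z]$. For a multiplicative $\Delta$ and a primitive $x$, we have
\begin{equation}\label{eq:ad}
 \rD[x,y]\ =\ x\triangleright\rD y.
\end{equation}
Since $b_i$ commutes with $p_i$ and $q_i$, we also have
\begin{equation}\label{eq:cubic}
 [p_i\wedge b_i,\ q_i\wedge b_i]\ =\ b_i\otimes b_i^2+b_i^2\otimes b_i,
\end{equation}
and the right side is $\rD(\frac13b_i^3)$ when $b_i$ is primitive.

\begin{lemma}\label{lem:yes}
The free product $\widetilde A$ of $A$ with $\K[\xi]$, where $|\xi|=201$, has a graded Hopf algebra structure.
\end{lemma}

\begin{proof}
Define an algebra map $\Delta$ from the free algebra on the generators to $\widetilde A\otimes\widetilde A$ by declaring $p_i,q_i,s,t$ primitive and setting
\begin{gather*}
 \rD v_i=p_i\wedge b_i,\qquad\rD w_i=q_i\wedge b_i,\qquad\rD\xi=p_1\wedge q_1,\\
 \rD u_1=(v_1-[p_1,\xi])\wedge b_2,\qquad\rD u_2=-[t,\xi]\wedge b_2.
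\end{gather*}
It preserves degree. It respects~\eqref{eq:R1} by~\eqref{eq:ad}, \eqref{eq:cubic}, and $b_i\wedge b_i=0$. It respects~\eqref{eq:R2} because commutators of primitives are primitive. Both sides of the first relation in~\eqref{eq:R3} are primitive, as $t\triangleright(p_1\wedge b_1)=0$. For the second, we use $[t,p_1]=0$ to get
\begin{align*}
 \rD\bigl([t,u_1]-[p_1,u_2]\bigr)\ &=\ \bigl([t,v_1]-[t,[p_1,\xi]]+[p_1,[t,\xi]]\bigr)\wedge b_2\\
 &=\ [t,v_1]\wedge b_2\ =\ [s,p_2]\wedge b_2\ =\ \rD[s,v_2].
\end{align*}
So $\Delta$ descends to $\widetilde A$. By~\eqref{eq:ad}, the elements $v_1-[p_1,\xi]$ and $[t,\xi]$ are primitive. Hence the reduced coproduct of every generator is a sum of tensor products of primitives, and $\Delta$ is coassociative.
\end{proof}

\begin{lemma}\label{lem:no}
The graded algebra $A$ has no graded Hopf algebra structure.
\end{lemma}

\begin{proof}
Suppose that $\Delta$ is such a structure. A word of length at least two and degree below $400$ consists of two or three of the letters $p_1,q_1,p_2,q_2,t$, whose degrees exceed $100$ by $0,1,4,5,20$. Among sums of three of these numbers, $17$ does not occur, and $1,2,13,14$ occur only as $0{+}0{+}1$, $0{+}1{+}1$, $4{+}4{+}5$, and $4{+}5{+}5$. It follows that $p_i,q_i,s,t$ are primitive. It also follows that each term of $\rD v_i$ uses exactly the letters $p_i,p_i,q_i$, and each term of $\rD w_i$ the letters $p_i,q_i,q_i$.

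We first show that
\begin{equation}\label{eq:forced}
 \rD v_i\ =\ \alpha_i\,p_i\wedge b_i\qquad\text{with }\alpha_i\neq0.
\end{equation}
Fix $i$ and drop it from the notation. The monomials $p^jq^kb^l$ span the subalgebra generated by $p$ and $q$. They are linearly independent, since $A$ acts on $\K[x,y,z]$ with $p,q,v,w$ acting as $z\partial_x,\ x,\ \frac13z^3\partial_y,\ y$, and all other generators acting as zero. Write
\[
 \rD v\ =\ \alpha\,p\otimes b+\alpha'\,b\otimes p+g_1\cdot(q\otimes1)+g_2\cdot(1\otimes q),
\]
where $g_1,g_2$ are polynomials in $p\otimes1$ and $1\otimes p$. From $[p,v]=0$ and~\eqref{eq:ad} we get $g_1\cdot(b\otimes1)+g_2\cdot(1\otimes b)=0$, so $g_1=g_2=0$. From $[q,v]=0$ we then get $\alpha'=-\alpha$. Symmetrically, $\rD w=\beta\,q\wedge b$. Applying $\rD$ to $[v,w]=\frac13b^3$ and using~\eqref{eq:cubic} gives $\alpha\beta=1$. This proves~\eqref{eq:forced}.

For a word $m$, let $m^*$ be the functional on the free algebra that takes the coefficient of $m$. Every word occurring in a relation has length at least two. So a functional supported on words of length at most two descends to $A$ as soon as it kills the defining relations. This holds for
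\[
 p_1^*,\qquad v_1^*,\qquad b_i^*:=(p_iq_i)^*,\qquad\text{and}\qquad g:=(tv_1)^*+(sp_2)^*.
\]

We compute some commutators in the graded dual $A^*$, which is an associative algebra because $\Delta$ is coassociative. Every commutator vanishes on products of primitives, on which $\Delta$ is cocommutative. The space $A_{301}$ is spanned by $v_1$ and words in $p_1,q_1$, so~\eqref{eq:forced} gives $[p_1^*,b_1^*]=2\alpha_1v_1^*$. The commutators $[p_1^*,b_2^*]$ and $[b_1^*,b_2^*]$ have degrees $309$ and $410$. No word of these degrees contains any $v_i$, $w_i$, or $u_i$, since no word has degree $7$, $8$, $96$, $97$, $108$, or $109$. So both commutators vanish. Thus $b_2^*$ commutes with $[p_1^*,b_1^*]$, and as $\alpha_1\neq0$,
\begin{equation}\label{eq:commute}
 [v_1^*,b_2^*]\ =\ 0.
\end{equation}

Finally, apply $\rD$ to the second relation in~\eqref{eq:R3}. By~\eqref{eq:ad} and~\eqref{eq:forced},
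\[
 t\triangleright\rD u_1\ -\ p_1\triangleright\rD u_2\ =\ \alpha_2\,[s,p_2]\wedge b_2.
\]
Evaluate $g\otimes b_2^*-b_2^*\otimes g$ on both sides. The right side gives $2\alpha_2$. For all $a\in A$ we have
\[
 g([t,a])=v_1^*(a)\qquad\text{and}\qquad g([p_1,a])=b_2^*([t,a])=b_2^*([p_1,a])=0.
\]
So the left side gives $[v_1^*,b_2^*](u_1)$, which is zero by~\eqref{eq:commute}. This contradicts $\alpha_2\neq0$.
\end{proof}

\subsection{From free products to compositions}

Proposition~\ref{prop:structure} lets us find the generator $\xi$ inside a composition.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Write $\cD=\Cof(V)$, so that $\cD\circ\cC\simeq\cC\langle W\rangle$ with $W=\bigoplus_nV_n\otimes\cC^{\otimes(n-1)}$.

(1) Here $W=V$ lies in degree one. A Hopf product on $\cC$ gives one on $\cC\langle W\rangle$ by~\eqref{eq:freeprod}. Conversely, let $\Phi$ be the restriction to $\cC\otimes\cC$ of a Hopf product on $\cC\langle W\rangle$. Its component $\omega\Phi$ vanishes outside degree one because it is graded, and in degree one by the unit axiom. By Lemma~\ref{lem:universal}, $\Phi$ takes values in $\cC$, and so it is a Hopf product on $\cC$.

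(2) Choose $n\geq2$ with $V_n\neq0$, and multiply all degrees in $A$ and $\widetilde A$ by $n$. This does not affect Lemmas~\ref{lem:yes} and~\ref{lem:no}. Let $B=A^*$ be the graded dual coalgebra, and put $\cC:=B\langle\K x\rangle$ with $|x|=1$. By Lemma~\ref{lem:no}, $B$ has no Hopf product. Since $\cC\simeq\csym\circ B$, part (1) shows that $\cC$ has none.

On the other hand, $\cC$ is nonzero in every degree and $n\geq2$, so $W$ contains a nonzero element $\xi^*$ of degree $201n$. Write $W=\K\xi^*\oplus W''$ with $W''$ graded. By Lemma~\ref{lem:universal},
\[
 \cD\circ\cC\ \simeq\ B\langle\K x\oplus W\rangle\ \simeq\ B\langle\K\xi^*\rangle\langle\K x\oplus W''\rangle.
\]
The coalgebra $B\langle\K\xi^*\rangle$ is the graded dual of $\widetilde A=\bigoplus_{r\geq0}A(\xi A)^r$, so it has a Hopf product by Lemma~\ref{lem:yes}. By~\eqref{eq:freeprod}, so does $\cD\circ\cC$.
\end{proof}

\begin{remark}
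Take $\cC$ from Theorem~\ref{thm:counter}(2) for $\cD=\ysym$. Then $\ysym\circ\cC$ and $\csym\circ\csym$ have Hopf products, while $\csym\circ\cC$ does not. So, without the hypothesis on $\cC$ in Theorem~\ref{thm:hopf}(2), no pair of separate conditions on the two factors can characterize the existence of a Hopf product. For a fixed $\cD$ as in Theorem~\ref{thm:counter}(2), we do not have an intrinsic description of all $\cC$ for which one exists.
\end{remark}

\end{document}
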